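# Proper Interval Completion by divide and conquer: a short proof and a faster algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bliznets, Fomin, Pilipczuk and Pilipczuk proved that Proper Interval Completion can be solved in time $k^{O(k^{2/3})}+O(nm(kn+m))$. We give a short proof. An optimal vertex ordering can be cut into blocks whose description lengths have sum of squares $O(k)$. The algorithm guesses a separating set of blocks and recurses. Replacing one elementary lemma by a planar separator theorem improves the first term to $k^{O(\sqrt k)}$, which answers a question of those authors.

## 1. Introduction

A *proper interval graph* is the intersection graph of closed intervals of length 1 on a line. In Proper Interval Completion (PIC) we are given a graph $G$ with $n$ vertices and $m$ edges, and an integer $k$. We must decide whether adding at most $k$ edges can turn $G$ into a proper interval graph.

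**Previous results.** Kaplan, Shamir and Tarjan [7] solved PIC in time $O(16^k(n+m))$, and Liu et al. [9] in time $O(4^k+nm(n+m))$. The best previous bound we know is the following.

**Theorem A** (Bliznets, Fomin, Pilipczuk and Pilipczuk [2]). *PIC can be solved in time $k^{O(k^{2/3})}+O(nm(kn+m))$.*

The proof in [2] is the only one we know. It removes the vertices incident with many added edges by reducing PIC to a sandwich problem with position lists and two auxiliary graphs. It then enumerates candidate prefixes of an optimal ordering. Finally it runs two nested dynamic programs, over "jump sets" and "chains", each with its own exchange argument.

**What is new.** We prove Theorem A with no auxiliary problem and no dynamic programming. There are three steps.

1. A greedy scan cuts an optimal ordering into blocks with codes whose squared lengths sum to $O(k)$ (Section 3).
2. By averaging, blocks of total code length $O(k^{2/3})$ separate the others in a balanced way (Section 4).
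3. The algorithm guesses these codes and recurses on the independent pieces (Section 5).

The algorithm is deterministic and uses polynomial space. A better separator in the second step gives the bound asked for in the conclusion of [2]. This is done in Section 6, which is not needed for Theorem A.

**Theorem B.** *PIC can be solved in time $k^{O(\sqrt k)}+O(nm(kn+m))$.*

Our proof of Theorem A uses two outside results, both also used in [2]. One is polynomial-time bipartite matching. The other supplies the polynomial term.

**Kernel** (Bessy and Perez [1]). *In time $O(nm(kn+m))$, an instance of PIC can be reduced to an equivalent instance with $O(k^3)$ vertices and budget at most $k$.*

**Credit.** Several ideas come from [2]:

- fixing the lexicographically first optimal ordering;
- recovering a prefix from a few completed neighbourhoods;
- recovering a local order by matching or sorting;
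- trading "vertical" against "horizontal" cuts, which they relate to Feige's bandwidth algorithm [4].

Lemma 1 is essentially due to Roberts [10]. Lemma 3 follows the pattern of Lipton and Tarjan [8]. Guessing a separator of an unknown solution is the strategy of Hwang, Chang and Lee [6]. All the lemmas are proved below.

## 2. Orderings

Until the proof of Theorem A, let $G$ be a connected graph on $V=\{1,\dots,n\}$, and let $n,k\ge2$.

An ordering $\sigma=(v_1,\dots,v_n)$ of $V$ has *prefixes* $A_p=\{v_1,\dots,v_p\}$ for $0\le p\le n$. A *block* is a set $A_q\setminus A_p$ with $p<q$.

Positions $p<q$ are *close* if $G$ has an edge $v_iv_j$ with $i\le p<q\le j$. Let $G^\sigma\supseteq G$ be the graph that joins vertices in close positions, and put
$$\operatorname{cost}(\sigma)=|E(G^\sigma)|-|E(G)|.$$

**Lemma 1.** *Let $D$ be a set of pairs $p<q$ from a finite range of integers. Suppose that $(p,q)\in D$ and $p\le p'<q'\le q$ imply $(p',q')\in D$. Then there are strictly increasing reals $x_p$ such that, for $p<q$, we have $x_q-x_p<1$ if $(p,q)\in D$, and $x_q-x_p>1$ otherwise.*

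*Proof.* Choose the numbers from left to right, the first one arbitrarily. When we reach $q$, the indices $p$ with $(p,q)\in D$ form a range $l,\dots,q-1$. If it is empty, put $x_q=x_{q-1}+2$. Otherwise $x_{q-1}<x_l+1$, so $x_q=x_l+1-\varepsilon$ works for small $\varepsilon>0$. ∎

Applied to the close pairs, Lemma 1 shows that $G^\sigma$ is a proper interval graph. Conversely, if $H\supseteq G$ is a proper interval graph on $V$ and $\sigma$ lists its intervals from left to right, then $G^\sigma\subseteq H$. So PIC asks for an ordering of cost at most $k$.

## 3. Blocks with short codes

A *decoder* is a polynomial-time algorithm that takes $G$ and a string over $\{0,\dots,n\}$, and outputs a possibly empty list of subsets of $V$. A nonempty string is a *code* of the block $A_q\setminus A_p$ if the output is $A_p,A_{p+1},\dots,A_q$. Thus a code gives the set of vertices before the block, the block itself, and its internal order.

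**Lemma 2.** *There are a decoder and a constant $C$ with the following property. If $G$ has an ordering of cost at most $k$, then some optimal ordering can be cut into blocks with codes whose squared lengths sum to at most $Ck$.*

*Proof.* Let $\sigma$ be the lexicographically first optimal ordering. Write $\preceq$ for its order and put $H=G^\sigma$. Let $N[v]$ denote the closed neighbourhood of $v$ **in $H$**, and let $d(v)$ be the number of added edges at $v$. Then $\sum_v d(v)\le2k$. Given $G$, the set $N[v]$ is specified by $d(v)+1$ numbers. We use two facts.

- **(F1)** If $u\preceq v\preceq w$ and $uw\in E(H)$, then $u,w\in N[v]$. Hence each $N[v]$ is a block, and both its ends move weakly to the right as $v$ does.
- **(F2)** Among the orderings that put every edge of $G$ on positions close for $\sigma$, the lexicographically first is $\sigma$. Indeed, such an ordering has no new close pairs, so it is optimal too.

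A vertex $u$ *splits* a set $Y$ if $N[u]$ contains some but not all vertices of $Y$. It *touches* $Y$ if it splits $Y$ or belongs to $Y$. A block touched by $u$ contains $u$ or an end of $N[u]$. So $u$ touches at most three of any family of disjoint blocks.

**Step 1: cutting.** We cut $\sigma$ from left to right. To form the next block $X$, start with $X=Z=\emptyset$ and repeat the following round.

1. Add the next vertex of $\sigma$ to $X$.
2. While some $z\notin Z$ touches $X$ and has $d(z)>|Z|$, add $z$ to $Z$.
3. Stop if a vertex outside $Z$ splits $X\setminus Z$, or if $\sigma$ is exhausted.

When the process stops, call $r=|Z|$ the *rank* of $X$. Let $b$ be the last vertex of $X$, and put $Y=X\setminus(Z\cup\{b\})$. Then:

- **(P1)** Every vertex outside $Z$ that touches $X$ has $d\le r$.
- **(P2)** No vertex outside $Z$ splits $Y$.

Property (P1) holds because the while loop ended. Property (P2) holds because the previous round did not stop and $Z$ has only grown since. (If there was no previous round, $Y$ is empty.)

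All vertices of $Z$ touch $X$, and $\sum_{z\in Z}d(z)\ge1+\dots+r\ge r^2/2$. Summing over all blocks gives
$$\sum r^2\le 2\cdot3\cdot\sum_v d(v)\le12k.\tag{1}$$

In Steps 2–4, "determine" means that the decoder can compute the object in polynomial time.

**Step 2: $O(r+1)$ numbers determine the prefix ending at $b$.** This is trivial if $b=v_n$. Otherwise some $u\notin Z$ splits $X\setminus Z$. By (P2), we have $b\notin Z$ and $Y\neq\emptyset$, and $u$ splits $\{a,b\}$, where $a$ is the last vertex of $Y$.

Partition $V$ into $L=\{v:v\preceq a\}$, $R=\{v:v\succeq b\}$, and the set $S$ of vertices in between. We have $S\subseteq Z$, and $d(a),d(b),d(u)\le r$ by (P1). So $O(r+1)$ numbers record $a$, $b$, $S$, $N[a]$, $N[b]$ and $N[u]$. The prefix we want is $L\cup S\cup\{b\}$, so it suffices to find one of $L$ and $R$.

Suppose that $a\in N[u]$ and $b\notin N[u]$. The other case is the mirror image and yields $L$. We claim that

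> $R$ is the union of the components of $G-(N[u]\cup S)$ that meet $N[b]$.

The vertex set of this graph is $L'\cup R$, where $L'$ consists of the vertices before the block $N[u]$. The vertex $u$ lies between $L'$ and $R$, and $N[u]$ misses $L'$. So by (F1), no edge of $H$ joins $L'$ to $R$. Hence each component lies in $L'$ or in $R$, and those in $L'$ miss $N[b]$.

Since $G$ is connected, a component in $R$ contains a vertex $w$ with a $G$-neighbour $v\notin R$. Then $v\prec b\preceq w$, so $w\in N[b]$ by (F1). This proves the claim.

**Step 3: given the prefixes at both ends of $X$, another $O(r+1)$ numbers determine its order.** For each $z\in Z\cup\{b\}$, record $z$, its position, and the first and last positions of $N[z]$. We now know $Y$ and the set of positions it occupies.

Call a placement of $Y$ on these positions *admissible* if each $y\in Y$ lands in the recorded range of each of its $G$-neighbours in $Z\cup\{b\}$. The placement in $\sigma$ is admissible. Any admissible placement, with all other vertices fixed, puts every edge of $G$ on positions close for $\sigma$:

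- Edges disjoint from $Y$ do not move.
- For edges between $Y$ and $Z\cup\{b\}$, this is admissibility.
- For edges inside $Y$, note that $Y$ is a clique of $H$, since by (P2) none of its own vertices splits it.
- For an edge from $Y$ to any other vertex $u$, (P2) gives $Y\subseteq N[u]$.

By (F2), $\sigma$ uses the lexicographically first admissible placement. Admissible placements are the perfect matchings of a known bipartite graph between positions and vertices. To find the first one, fill the positions from left to right, each time taking the least allowed vertex that leaves a perfect matching of the rest.

**Step 4: merging blocks of rank 0.** Merge each maximal run of consecutive blocks of rank 0 into one block $X=A_q\setminus A_p$, again said to have rank 0. By (P1), every vertex of $X$ has the same neighbours in $G$ as in $H$.

We claim that $A_p$, $A_q$ and $v_{p+1}$ determine the order of $X$. For $p<i<q$, the vertex $v_{i+1}$ is the vertex of $X\setminus A_i$ with the most neighbours in $A_i$, with ties broken by least degree and then by least label.

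To see this, note that $v_i\in N[v_{i+1}]$, because $G$ is connected. Let $v\in X$ come after $v_{i+1}$. By (F1), $N[v]$ begins and ends no earlier than $N[v_{i+1}]$.

- If it begins later, $v$ has fewer neighbours in $A_i$.
- If it begins at the same place and ends later, $v$ has larger degree.
- Otherwise, swapping $v$ and $v_{i+1}$ is an automorphism of $H$, so $v$ has the larger label by (F2).

**Counting.** Let $r_1,\dots,r_s$ be the ranks after merging, and put $r_0=0$. By (1), at most $12k$ blocks have positive rank, so $s\le24k+1$. By Steps 2–4, the $i$th block has a code of length $O(1+r_{i-1}+r_i)$, which describes its two end prefixes and its order. By (1), the squared lengths sum to $O(k)$. ∎

## 4. A separator lemma

Consider finitely many disjoint nonempty intervals of the form $[\alpha,\beta)$. Two of them are *linked* if they have a common endpoint, or if one meets the translate of the other by 1. This defines the *link graph*.

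**Lemma 3.** *Let $\kappa\ge1$, and let the intervals have weights $w\ge1$ with $\sum w^2\le\kappa$. One can delete intervals of total weight at most $7\kappa^{2/3}$ so that every remaining component of the link graph has $\sum w^2\le\kappa/2$.*

*Proof.* Spread mass $w^2$ uniformly over each interval. Translate the line so that each side of 0 has mass at most $\kappa/2$. By continuity, choose $\theta\in(0,1)$ so that both $\mathbb Z+(0,\theta)$ and $\mathbb Z+(\theta,1)$ have mass at most $\kappa/2$.

Put $t=\lceil\kappa^{1/3}\rceil\le2\kappa^{1/3}$. By averaging, there are integers $a,b$ such that the *windows* $[a,a+1]\subseteq[-t,0]$ and $[b,b+1]\subseteq[0,t]$ each have mass at most $\kappa/t$. Delete two kinds of intervals.

- Those contained in a window. Since $w\le w^2$, their total weight is at most $2\kappa/t\le2\kappa^{2/3}$.
- Those whose closure contains $j$ or $j+\theta$ for an integer $j$ with $|j|\le t$. There are at most $4(2t+1)\le12t$ of them. By Cauchy–Schwarz, their total weight is at most $\sqrt{12t\kappa}\le5\kappa^{2/3}$.

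The closure of each surviving interval lies in one of four regions:
$$(-\infty,a),\qquad(b+1,\infty),\qquad(a+1,b)\cap\big(\mathbb Z+(0,\theta)\big),\qquad(a+1,b)\cap\big(\mathbb Z+(\theta,1)\big).$$
Points in different regions are never at distance 0 or 1, so linked survivors lie in the same region. Each region has mass at most $\kappa/2$. ∎

## 5. The algorithm

Let $\Pi=(P_1,\dots,P_s)$ be an ordered partition of $V$. Write $P_{\le i}=P_1\cup\dots\cup P_i$, and define $P_{<i}$, $P_{\ge i}$ and $P_{>i}$ similarly. The sets $P_{\le i}$ for $0\le i\le s$ are the *prefixes* of $\Pi$. An ordering *respects* $\Pi$ if it lists $P_1$ first, then $P_2$, and so on.

A part is *open* if it has at least two vertices. Open parts $P_i,P_j$ with $i<j$ *interact* if $G$ has an edge between $P_{\le i}$ and $P_{\ge j}$, but none between $P_{<i}$ and $P_{>j}$. A *cluster* is a connected component of the interaction graph on the open parts.

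**Lemma 4.** *On orderings that respect $\Pi$, the cost is a constant plus a sum $\sum_K c_K$ over the clusters, where $c_K$ depends only on the orders inside the parts of $K$.*

*Proof.* Let $u\in P_i$ and $v\in P_j$ with $i\le j$. Whether $uv\in E(G^\sigma)$ depends only on the orders inside $P_i$ and $P_j$, since these determine which vertices precede $u$ and which precede $v$. So it depends on at most one cluster, unless $P_i$ and $P_j$ are open parts in different clusters.

In that case they do not interact. Either an edge joins $P_{<i}$ to $P_{>j}$, and $uv$ is always present, or no edge joins $P_{\le i}$ to $P_{\ge j}$, and $uv$ is never present. Summing over all pairs $uv$ proves the lemma. ∎

The following procedure uses the decoder of Lemma 2. It always returns an ordering that respects $\Pi$.

> **Solve$(\Pi,\kappa)$.** If $\kappa<1$, return any ordering that respects $\Pi$. Otherwise do the following for every list of nonempty strings of total length at most $7\kappa^{2/3}$, including the empty list.
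>
> 1. Decode the strings. If the resulting sets and the prefixes of $\Pi$ do not form a chain under inclusion, skip this list. Otherwise they are the prefixes of an ordered partition $\Pi'$.
> 2. For each cluster $K$ of $\Pi'$, form $\Pi_K$ by breaking every part of $\Pi'$ outside $K$ into singletons, in any order. Compute $\tau_K=\mathrm{Solve}(\Pi_K,\kappa/2)$.
> 3. Form the ordering that respects $\Pi'$ and agrees with $\tau_K$ inside the parts of each cluster $K$.
>
> Return a cheapest of the orderings formed.

**Lemma 5.** *Let $\sigma$ be any ordering that respects $\Pi$. Suppose that each open part of $\Pi$ is cut into blocks of $\sigma$, and that all these blocks have codes whose squared lengths sum to at most $\kappa$. Then $\mathrm{Solve}(\Pi,\kappa)$ returns an ordering of cost at most $\operatorname{cost}(\sigma)$.*

*Proof.* We use induction on the depth of the recursion. If $\kappa<1$, there are no open parts, so $\sigma$ is the only ordering that respects $\Pi$. Let $\kappa\ge1$, and let $A_0,\dots,A_n$ be the prefixes of $\sigma$.

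*The right guess.* Apply Lemma 1 to the pairs $p<q$ for which $G$ has an edge between $A_p$ and $V\setminus A_q$. This gives reals $x_0<\dots<x_n$. To any block $X=A_q\setminus A_p$ assign the interval $I(X)=[x_p,x_q)$.

Apply Lemma 3 to the intervals of the given blocks, with code lengths as weights. Consider the iteration whose list consists of the codes of the deleted blocks. All decoded sets are prefixes of $\sigma$, so this list is not skipped and $\sigma$ respects $\Pi'$. The deleted blocks are broken into singletons, and each open part of $\Pi'$ is a union of consecutive surviving blocks.

*Clusters are small.* Suppose that the parts $P=A_q\setminus A_p$ and $P'=A_{q'}\setminus A_{p'}$ of $\Pi'$ interact, where $p<q\le p'<q'$. Then an edge joins $A_q$ to $V\setminus A_{p'}$, and none joins $A_p$ to $V\setminus A_{q'}$. Hence
$$x_{p'}<x_q+1\qquad\text{and}\qquad x_p+1<x_{q'},$$
the first inequality being trivial if $q=p'$. So $I(P)+1$ meets $I(P')$, and some block in $P$ is linked to some block in $P'$.

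Consecutive blocks within a part are also linked. Therefore the blocks of any cluster lie in one remaining component of the link graph. Their squared code lengths sum to at most $\kappa/2$.

*Induction.* For a cluster $K$, let $\sigma_K$ respect $\Pi_K$ and agree with $\sigma$ inside the parts of $K$. Each block in $K$ has the same internal order and the same set of preceding vertices in $\sigma_K$ as in $\sigma$, so it keeps its code. By induction, $\operatorname{cost}(\tau_K)\le\operatorname{cost}(\sigma_K)$.

The orderings $\tau_K$ and $\sigma_K$ agree outside $K$. So Lemma 4, applied to $\Pi'$, gives $c_K(\tau_K)\le c_K(\sigma_K)=c_K(\sigma)$. Summing over $K$ shows that the ordering formed in this iteration costs at most $\operatorname{cost}(\sigma)$. ∎

**Running time.** A call with $\kappa\ge1$ tries $n^{O(\kappa^{2/3})}$ lists. For each it does polynomial work and makes at most $n$ calls with parameter $\kappa/2$. The total time is therefore
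$$n^{O(\kappa^{2/3}+(\kappa/2)^{2/3}+(\kappa/4)^{2/3}+\cdots)}=n^{O(\kappa^{2/3})}.$$
The lists can be generated one at a time, so the space is polynomial.

**Proof of Theorem A.** Apply the kernel. If $k\le1$, the result has constant size. Otherwise run Solve on each component with at least two vertices, using the one-part partition and $\kappa=Ck$. Accept if the returned costs sum to at most the budget. As there are $O(k^3)$ vertices, this takes time $k^{O(k^{2/3})}$.

Proper interval graphs are closed under induced subgraphs and disjoint unions, so the optimum is the sum of the optima of the components. Each returned cost is the size of an actual completion, so we never accept a no-instance. In a yes-instance, each component has optimum at most $k$, and Solve attains it by Lemmas 2 and 5. ∎

## 6. From $k^{2/3}$ to $\sqrt k$

The exponent $2/3$ comes only from Lemma 3. To improve it we use the following form of the planar separator theorem.

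**Theorem** (Djidjev [3]). *Let each vertex of a planar graph have a cost $w(v)\ge0$ and a mass $\mu(v)\ge0$. One can delete vertices of total cost $O\big(\sqrt{\sum_v w(v)^2}\big)$ so that each remaining component has at most $2/3$ of the total mass.*

**Proof of Theorem B.** We first show that the link graph is planar, in the spirit of the planarity of one-queue graphs [5]. Wind the line into the spiral
$$\gamma(x)=2^x(\cos2\pi x,\ \sin2\pi x).$$
For each linked pair without a common endpoint, choose $x$ so that $x$ and $x+1$ are interior points of the two intervals. Draw the radial segment from $\gamma(x)$ to $\gamma(x+1)$. These segments have disjoint interiors and meet the spiral only at their ends.

Shrink each interval to a closed subinterval of its interior that still contains its chosen points. The images are disjoint arcs. Each linked pair of arcs is joined by its own segment or by a leftover piece of the spiral. Contracting the arcs gives a plane drawing of the link graph.

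Apply Djidjev's theorem with costs $w$ and masses $w^2$. At most one remaining component has mass above $\kappa/2$. If there is one, apply the theorem to it again. Since $(2/3)^2<1/2$, Lemma 3 holds with $C'\sqrt\kappa$ in place of $7\kappa^{2/3}$, for an absolute constant $C'$.

Make the same replacement in Solve. The proof of correctness is unchanged, and the running time becomes
$$n^{O(\sqrt\kappa+\sqrt{\kappa/2}+\cdots)}=n^{O(\sqrt\kappa)}.$$
On the kernel this is $k^{O(\sqrt k)}$. ∎

## References

1. S. Bessy and A. Perez. Polynomial kernels for Proper Interval Completion and related problems. *Information and Computation* 231 (2013), 89–108.
2. I. Bliznets, F. V. Fomin, M. Pilipczuk and M. Pilipczuk. A subexponential parameterized algorithm for Proper Interval Completion. arXiv:1402.3472 (2014); *SIAM J. Discrete Math.* 29 (2015).
3. H. N. Djidjev. Partitioning planar graphs with vertex costs: algorithms and applications. *Algorithmica* 28 (2000), 51–75.
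4. U. Feige. Coping with the NP-hardness of the graph bandwidth problem. *SWAT 2000*, 10–19.
5. L. S. Heath and A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21 (1992), 927–958.
6. R. Z. Hwang, R. C. Chang and R. C. T. Lee. The searching over separators strategy to solve some NP-hard problems in subexponential time. *Algorithmica* 9 (1993), 398–423.
7. H. Kaplan, R. Shamir and R. E. Tarjan. Tractability of parameterized completion problems on chordal, strongly chordal, and proper interval graphs. *SIAM J. Comput.* 28 (1999), 1906–1922.
8. R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36 (1979), 177–189.
9. Y. Liu, J. Wang, C. Xu, J. Guo and J. Chen. An effective branching strategy for some parameterized edge modification problems with multiple forbidden induced subgraphs. *COCOON 2013*, LNCS 7936, 555–566.
10. F. S. Roberts. Indifference graphs. In *Proof Techniques in Graph Theory*, Academic Press, 1969, 139–146.
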